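\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\sc Proof.} \quad}
\newcommand{\qed}{{}\hfill $\square$ \par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\F}{{\cal F}}
\newcommand{\D}{{\cal D}}
\newcommand{\B}{{\cal B}}
\newcommand{\tm}{T_{max}}

\begin{document}
\title{An elementary proof of finite-time blowup in the supercritical quasilinear Keller-Segel system in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Cie\'slak and Stinner on finite-time blowup, at any positive mass, of radial solutions to the supercritical quasilinear parabolic-parabolic Keller-Segel system in a disk. The Liapunov functional is estimated by the square root of its dissipation rate, using only integration by parts and the inequalities of Young and Cauchy-Schwarz. No pointwise bound on the chemoattractant, no interpolation inequality and no decomposition of the domain are needed. The constants are explicit, the energy threshold does not depend on the size of the initial chemoattractant, and one of the original hypotheses turns out to be redundant.
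\end{abstract}

\section{Introduction}\label{intro}

This note concerns radially symmetric solutions of
\begin{equation}\label{0}
\left\{ \begin{array}{ll}
u_t= \nabla \cdot (\phi(u) \nabla u) - \nabla \cdot ( \psi(u) \nabla v ), & \; x\in\Omega, \ t>0, \\[2mm]
v_t=\Delta v-v+u, & \; x\in\Omega, \ t>0, \\[2mm]
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & \; x\in\partial\Omega, \ t>0, \\[2mm]
u(x,0)=u_0(x), \quad v(x,0)=v_0(x), & \; x\in\Omega,
\end{array} \right.
\end{equation}
where $\Omega=B_R\subset\R^2$ and $R>0$. Initial data $(u_0,v_0)\in C^0(\bar\Omega)\times W^{1,\infty}(\Omega)$ will be called \emph{admissible} if both components are radially symmetric and positive in $\bar\Omega$.

Throughout, $\psi(s)=s\beta(s)$, and $\phi,\beta\in C^2([0,\infty))$ are positive on $[0,\infty)$. For a fixed $s_0>1$ we put
\begin{equation}\label{GH}
G(s) := \int_{s_0}^s \int_{s_0}^\sigma \frac{\phi(\tau)}{\psi(\tau)} \, d\tau \, d \sigma,
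\qquad
H(s) := \int_0^s \frac{\sigma \phi(\sigma)}{\psi(\sigma)} \, d\sigma, \qquad s>0.
\end{equation}
Both functions are nonnegative, and $H$ is increasing. The two structural hypotheses are that
\begin{equation}\label{H1}
H(s) \le b\, \frac{s}{\ln s} \qquad\mbox{for } s \ge s_0
\end{equation}
and
\begin{equation}\label{psi}
\psi(s) \ge c_0 s \qquad\mbox{for } s \ge 0,
\end{equation}
with positive constants $b$ and $c_0$. The Liapunov functional of \eqref{0} and its dissipation rate are
\begin{align}
\F(u,v)&:=\frac{1}{2} \io |\nabla v|^2 + \frac{1}{2} \io v^2 - \io uv + \io G(u), \label{F}\\
\D(u,v)&:=\io v_t^2 + \io \psi(u) \Big| \frac{\phi (u)}{\psi(u)} \nabla u - \nabla v \Big|^2. \label{D}
\end{align}

System \eqref{0} goes back to the model of Keller and Segel \cite{KS} for cells attracted by a chemical which they secrete. In the semilinear case $\phi\equiv 1$, $\psi(s)=s$, blowup was first found for parabolic-elliptic simplifications \cite{JL,Na}, and a particular exploding solution of the fully parabolic planar problem was constructed in \cite{HV}. For quasilinear systems with supercritical nonlinearities, Winkler \cite{W10} obtained unbounded solutions without deciding whether they are global. He later proved finite-time blowup for the semilinear system in dimensions $n\ge3$ by means of an inequality
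\begin{equation}\label{theta}
-\F\le C(1+\D^\theta), \qquad \theta\in(0,1),
\end{equation}
see \cite{W13}. Cie\'slak and Stinner carried this method over to quasilinear systems, in \cite{CS12} for $n\ge 3$ and in \cite{CS14} for $n=2$, where they reached $\theta=\frac89$. Their proof relies on a pointwise bound $v\le B|x|^{-2}$ coming from heat semigroup estimates, on interpolation inequalities, and on separate estimates of $\nabla v$ inside and outside a disk whose radius depends on $v_t$. Further nonlinearities are covered in \cite{CS15} and by Cao and Fuest \cite{CF}, who also work with pointwise bounds and with an inner and an outer region.

For the semilinear system in a disk, Mizoguchi and Winkler \cite{MW} established \eqref{theta} with $\theta=\frac12$ by studying the mass of $u$ in concentric disks (we rely on the account of their work in \cite{MLL}). A shortened blowup proof for the semilinear system, which splits the domain into two parts, is contained in \cite{Log}. Mao, Liu and Li \cite{MLL} simplified the argument of \cite{MW} and replaced the power of $\D$ by a logarithm. Their work, which treats linear diffusion and sensitivity, is the closest to ours in method. We show that under \eqref{H1} and \eqref{psi} the approach via the cumulated mass reduces to two short computations on the whole disk. Section~\ref{scheme} specifies which ideas are borrowed.

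The only facts used without proof belong to the standard local theory, which is already needed to formulate the result; see \cite[Lemma~2.1]{CS12} and \cite[Lemma~2.1]{W10}. For admissible data, \eqref{0} has a positive, radially symmetric classical solution
\[
u,v\in C^0(\bar\Omega\times[0,\tm))\cap C^{2,1}(\bar\Omega\times(0,\tm))
\]
with maximal existence time $\tm\in(0,\infty]$. If $\tm<\infty$, then the solution blows up, that is, $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$. Moreover,
\begin{equation}\label{liap}
\io u=\io u_0 \qquad\mbox{and}\qquad \frac{d}{dt}\F(u,v)=-\D(u,v) \qquad\mbox{on } (0,\tm).
\end{equation}
As $v$ solves a linear heat equation with a locally bounded source and initial value in $W^{1,2}(\Omega)$, it belongs to $C^0([0,\tm);W^{1,2}(\Omega))$. Hence $\F(u,v)$ is continuous up to $t=0$.

For $m>0$ we set
\begin{equation}\label{KL}
\begin{split}
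K(m)&:=m^2\Big(R^2+\frac{1}{\pi R^2}+\frac{1}{16\pi}\Big)+2b\,(m+2\pi s_0R^2),\\
L(m)&:=R^2\Big(m^2+\frac{m}{c_0}\Big).
\end{split}
\end{equation}
With these constants the result reads as follows.

\begin{theo}\label{theo1}
Let $\Omega=B_R\subset\R^2$, let \eqref{H1} and \eqref{psi} hold, and let $m>0$.
\begin{itemize}
\item[(i)] If $(u_0,v_0)$ is admissible, $\io u_0=m$ and $\F(u_0,v_0)<-K(m)$, then the solution of \eqref{0} blows up at a finite time
\begin{equation}\label{time}
\tm\le\frac{L(m)}{-\F(u_0,v_0)-K(m)}.
\end{equation}
\item[(ii)] For every $A>0$, the set $\B(m,A)$ of admissible data satisfying
\[
\io u_0=m,\qquad \|v_0\|_{W^{1,2}(\Omega)}\le A,\qquad \F(u_0,v_0)\le-K(m)(1+A^2)
\]
is nonempty, and every solution starting in $\B(m,A)$ blows up no later than $T(m,A):=\frac{L(m)}{K(m)A^2}$.
\end{itemize}
\end{theo}

\begin{rem}
Part (ii) contains \cite[Theorem~1.1]{CS14}. There $\B(m,A)$ is shown to be nonempty for some $A$, and it is assumed in addition that $G(s)\le as(\ln s)^\mu$ for $s\ge s_0$, with some $a>0$ and $\mu\in(0,1)$. By \eqref{Gbound} below, this assumption follows from \eqref{H1}. Hypothesis \eqref{psi}, in contrast, cannot simply be omitted, as is shown by the separate result on infinite-time blowup in \cite[Theorem~1.4]{CS14}, which we do not revisit.
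\end{rem}

\section{Scheme of the proof of finite-time blowup}\label{scheme}

Following \cite{W13}, we prove an inequality of type \eqref{theta} and insert it into \eqref{liap}. Consider a solution with admissible data of mass $m$ at a fixed time $t\in(0,\tm)$. We write $r=|x|$ and $\|\cdot\|_2=\|\cdot\|_{L^2(\Omega)}$, and define
\begin{equation}\label{MI}
M(r):=\int_{B_r}u, \qquad I:=\frac{1}{4\pi}\int_0^R\frac{M^2(r)}{r}\,dr .
\end{equation}
Then $M_r=2\pi ru$ and $M(R)=m$. Since $u(\cdot,t)$ is bounded, $M(r)=O(r^2)$ as $r\to0$, so $I$ is finite.

The simplification comes from estimating $I$ instead of $\io|\nabla v|^2$. In \cite{CS14,CF} the second equation of \eqref{0} is multiplied by a weighted multiple of $v_r$. The resulting product of $v_t$ and $v_r$ costs $\|v_t\|_2^2$, a full power of $\D$, and this is what forces one to localize to a small disk and to treat its complement by other means. We integrate the second equation over $B_r$ first, and then multiply it by $u\ln\frac Rr$. Now $v_t$ is paired with $u$, whose mass is known, and only the first power of $\|v_t\|_2$ appears.

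The first lemma reduces the negative term in $\F$ to $I$. It is a variant of \cite[Lemma~3.1]{MLL} which spends only half of the term $\frac12\io v^2$ available in $\F$.

\begin{lem}\label{lemA}
We have
\[
\io uv\le\frac12\io|\nabla v|^2+\frac14\io v^2+I+m^2\Big(\frac{1}{\pi R^2}+\frac{1}{16\pi}\Big).
\]
\end{lem}

The second lemma is the core of the proof.

\begin{lem}\label{lemB}
If \eqref{H1} and \eqref{psi} hold, then
\[
I\le\sqrt{L(m)\,\D(u,v)}+Rm\|v\|_2+2b\,(m+2\pi s_0R^2).
\]
\end{lem}

Inserting the integrated second equation into the flux of $u$ is an idea of \cite{MW}, see \cite[Lemma~3.4]{MLL}. In \cite{MLL} it gives a pointwise bound on the excess of $M$ over $8\pi$, which is combined with a sharp entropy inequality, elliptic $L^1$ regularity and a splitting of $(0,R)$. A logarithmic weight occurs in \cite[Lemma~3.2]{CF} and, through Fubini's theorem, in \cite{CS14}, where its treatment is attributed to \cite{W10}. Our observation is that, under \eqref{H1}, the two devices together bound $I$ itself in a single step. The remaining term $Rm\|v\|_2$ is absorbed by what was saved in Lemma~\ref{lemA}, so that no a priori estimate on $v$ is required.

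The third lemma supplies the initial data.

\begin{lem}\label{lemC}
Let \eqref{H1} hold and let $m,A>0$. Then $\F$ is unbounded from below on the set of admissible data with $\io u_0=m$ and $\|v_0\|_{W^{1,2}(\Omega)}\le A$.
\end{lem}

The lemmata are proved in Sections~\ref{estimates} and~\ref{data}. The first two give \eqref{theta} with $\theta=\frac12$.

\begin{theo}\label{theo2}
If \eqref{H1} and \eqref{psi} hold, then every solution with admissible data of mass $m$ satisfies
\begin{equation}\label{FD}
-\F(u,v)\le K(m)+\sqrt{L(m)\,\D(u,v)} \qquad\mbox{on } (0,\tm).
\end{equation}
\end{theo}

\proof Since $Rm\|v\|_2\le\frac14\io v^2+R^2m^2$, Lemmata~\ref{lemA} and~\ref{lemB} yield
\[
\io uv\le\frac12\io|\nabla v|^2+\frac12\io v^2+K(m)+\sqrt{L(m)\,\D(u,v)}.
\]
This implies \eqref{FD} because $G\ge0$.
\qed

\noindent{\bf Proof of Theorem~\ref{theo1}.}
(i) Let $y:=-\F(u,v)-K(m)$. This function is continuous on $[0,\tm)$, with $y(0)>0$ and $y'=\D(u,v)\ge0$ on $(0,\tm)$. Thus $y$ stays positive, and \eqref{FD} gives $y'\ge y^2/L(m)$. Consequently
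\[
0<\frac{1}{y(t)}\le\frac{1}{y(0)}-\frac{t}{L(m)} \qquad\mbox{for all } t\in(0,\tm),
\]
which proves \eqref{time}. As $\tm$ is finite, the solution blows up.

(ii) The set $\B(m,A)$ is nonempty by Lemma~\ref{lemC}. Its elements satisfy $-\F(u_0,v_0)-K(m)\ge K(m)A^2$, so (i) applies and gives $\tm\le T(m,A)$.
\qed

\section{The two main estimates}\label{estimates}

Here we prove the two lemmata involving the quantity $I$.

\medskip
\noindent{\bf Proof of Lemma~\ref{lemA}.}
The function $N(r):=M(r)-mr^2/R^2$ vanishes at $r=0$ and $r=R$, and $N_r=2\pi r\,(u-\frac{m}{\pi R^2})$. An integration by parts and Young's inequality therefore give
\begin{align*}
\io uv&=\frac{m}{\pi R^2}\io v-\int_0^RNv_r\,dr\\
&\le\frac14\io v^2+\frac{m^2}{\pi R^2}+\pi\int_0^Rrv_r^2\,dr+\frac{1}{4\pi}\int_0^R\frac{N^2}{r}\,dr.
\end{align*}
The third term on the right equals $\frac12\io|\nabla v|^2$. Since $M\ge0$, we have $N^2\le M^2+m^2r^4/R^4$, so the last term is at most $I+\frac{m^2}{16\pi}$.
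\qed

\noindent{\bf Proof of Lemma~\ref{lemB}.}
Put
\[
\ell(r):=\ln\frac Rr \qquad\mbox{and}\qquad g:=\frac{\phi(u)}{\sqrt{\psi(u)}}\,u_r-\sqrt{\psi(u)}\,v_r .
\]
Then $0\le r\ell\le R$ on $(0,R]$, and by \eqref{D} and \eqref{GH},
\begin{equation}\label{g}
\D(u,v)=\|v_t\|_2^2+\|g\|_2^2, \qquad -uv_r=\frac{u}{\sqrt{\psi(u)}}\,g-(H(u))_r .
\end{equation}
Integrating $u=v_t+v-\Delta v$ over $B_r$ and using the Cauchy-Schwarz inequality with $|B_r|^{1/2}\le 2\pi r$, we get
\begin{equation}\label{gauss}
M(r)=\int_{B_r}(v_t+v)-2\pi rv_r(r)\le2\pi r\,\big(\|v_t+v\|_2-v_r(r)\big).
\end{equation}
As $\ell_r=-\frac1r$ and $\ell M^2$ tends to zero at both ends of $(0,R)$, we may integrate by parts in the definition of $I$. Together with \eqref{gauss} and \eqref{g} this shows that
\begin{align}
I&=\frac{1}{2\pi}\int_0^R\ell MM_r\,dr=\frac{1}{2\pi}\io\ell uM \nonumber\\
&\le\|v_t+v\|_2\io r\ell u+\io r\ell\,\frac{u}{\sqrt{\psi(u)}}\,g-\io r\ell\,(H(u))_r. \label{three}
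\end{align}
By \eqref{psi} we have $\io u^2/\psi(u)\le m/c_0$. Hence, by the Cauchy-Schwarz inequality, the sum of the first two terms in \eqref{three} is at most
\begin{equation}\label{first}
Rm\big(\|v\|_2+\|v_t\|_2\big)+R\sqrt{\frac{m}{c_0}}\,\|g\|_2\le Rm\|v\|_2+\sqrt{L(m)\,\D(u,v)}.
\end{equation}
For the third term, note that $\sigma:=u+s_0R/r$ exceeds each of the numbers $u$, $s_0$ and $R/r$. The monotonicity of $H$ and \eqref{H1} thus give
\[
\ell H(u)\le H(\sigma)\ln\sigma\le b\sigma .
\]
Since $r^2\ell$ tends to zero at both ends of $(0,R)$ and $(r^2\ell)_r=r(2\ell-1)$, we conclude that
\begin{align}
-\io r\ell\,(H(u))_r&=-2\pi\int_0^Rr^2\ell\,(H(u))_r\,dr=\io(2\ell-1)H(u) \nonumber\\
&\le2b\io\sigma=2b\,(m+2\pi s_0R^2). \label{second}
\end{align}
The claim follows from \eqref{three}, \eqref{first} and \eqref{second}.
\qed

\section{Initial data of low energy}\label{data}

It remains to construct the data. Concentrating families serve this purpose in \cite{W10} as well. We use the truncated logarithms of Moser \cite{Mo}, normalized in $W^{1,2}(\Omega)$.

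\medskip
\noindent{\bf Proof of Lemma~\ref{lemC}.}
From $sG''(s)=H'(s)$ and $G(s_0)=G'(s_0)=0$ we obtain
\[
sG'(s)-G(s)=H(s)-H(s_0), \qquad s>0.
\]
For $s\le s_0$ we have $G'(s)\le0$, and hence $G(s)\le H(s_0)$. For $s\ge s_0$ the same identity and \eqref{H1} give $(G(s)/s)'\le H(s)/s^2\le b/(s\ln s)$, so that
\begin{equation}\label{Gbound}
G(s)\le bs\,\ln\frac{\ln s}{\ln s_0} \qquad\mbox{for } s\ge s_0.
\end{equation}

For $k\ge1$ let $w_k:=1+\min\{\ln\frac Rr,k\}$. Then $\io|\nabla w_k|^2=2\pi k$ and $0<w_k\le1+\ln\frac Rr\in L^2(\Omega)$, so there is $c=c(R)>0$ such that $\|w_k\|_{W^{1,2}(\Omega)}\le c\sqrt k$. The pairs
\[
u_k:=\frac{m}{2\pi R^2}\bigg(1+3e^{2k}\Big(1-\frac{e^kr}{R}\Big)_+\bigg), \qquad v_k:=\frac{A}{c\sqrt k}\,w_k
\]
are admissible, and $\|v_k\|_{W^{1,2}(\Omega)}\le A$. Each of the two summands of $u_k$ has mass $\frac m2$, so $\io u_k=m$. The second summand is supported in $\{r\le Re^{-k}\}$, where $v_k\ge A\sqrt k/c$. For large $k$ we also have $\max\{u_k,s_0\}\le e^{3k}$ in $\Omega$, and the bounds on $G$ then yield
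\[
\F(u_k,v_k)\le\frac{A^2}{2}-\frac{mA}{2c}\sqrt k+\pi R^2H(s_0)+bm\ln\frac{3k}{\ln s_0}.
\]
The right-hand side tends to $-\infty$ as $k\to\infty$.
\qed

\end{document}
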